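\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sL}{\mathcal L}
\newcommand{\CC}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\wrad}{\widetilde{\rad}{}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\IC}{\operatorname{IC}}

\begin{document}

\title[Forced gradings]{Forced Gradings of Integral Quasi-hereditary Algebras:\\ A Short Proof and Two Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a split quasi-hereditary algebra over a discrete valuation ring with fraction field $K$. Filter $A$ by the powers of $\rad A_K$, and assume that $\gr A_K$ is quasi-hereditary. Parshall and Scott stated that $\gr A$ is quasi-hereditary if every $\gr\Delta(\lambda)$ has a simple head. A short comparison of bases shows that $\gr A$ is quasi-hereditary exactly when this condition holds for both the left and the right standard modules. This proves their statement whenever $A$ has a duality. An example with five weights shows that the statement is false in general. We also show that their second main theorem, on quantum groups at a $p$th root of unity with $p>2h-2$, fails for $\mathfrak{sl}_{135}$ and $p=8191$.
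\end{abstract}

\maketitle

\section{Introduction}

Finite pieces of the representation theory of a reductive group in characteristic $p$ are governed by quasi-hereditary algebras (QHAs). The same is true of a quantum group at a $p$th root of unity. The two algebras arise by base change from one QHA $A$ over a discrete valuation ring $\sO$; see \cite{CPS}, \cite{DS}. Let $K$ be the fraction field of $\sO$. In \cite{PS1}, Parshall and Scott proved, in the regular quantum case, that $A_K$ stays quasi-hereditary when graded by its radical series. In \cite{PS2} they introduced
$$\gr A=\bigoplus_{n\ge0}\frac{A\cap\rad^nA_K}{A\cap\rad^{n+1}A_K}$$
and stated two main theorems about it.

\begin{itemize}
\item[(I)] \cite[Thm.~4.17]{PS2} Let $A$ be a split QHA with poset $\Lambda$, and let $\gr A_K$ be a QHA with poset $\Lambda$. If each $\gr\Delta(\lambda)$ has a simple head, then $\gr A$ is a split QHA with poset $\Lambda$ and standard modules $\gr\Delta(\lambda)$.
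\item[(II)] \cite[Thm.~6.3]{PS2} The same conclusion holds if $A$ is the quotient of the integral quantum group attached to a finite ideal of $p$-regular dominant weights, and $p>2h-2$, where $h$ is the Coxeter number.
\end{itemize}

Ko \cite[footnote 1]{Ko} records, on the authors' information, that errors were found in the proofs of (II) and of \cite[Lem.~4.10]{PS2}, and treats (II) as a conjecture. The proof of (I) also depends on that lemma. We know of no later proof of either statement.

\emph{Neither statement can be proved as printed, because both are false.} Our main result, Theorem \ref{main}, proves the conclusion of (I) in every case in which it is true. The necessary and sufficient condition is that the right standard modules also satisfy the head hypothesis. This is automatic for algebras with a duality, which include all the quantum examples. The proof rests on one remark about block triangular matrices (\S2) and on the definition of a QHA (\S3). It replaces the weight algebras, strongly primitive elements, prestandard filtrations and Ext computations of \cite[\S4]{PS2}, and it uses no result of that paper. The bases that appear in it are the standard bases of Du and Rui \cite{DR}.

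The proof is complete at the end of \S4. The remaining sections show why (I) and (II) cannot be kept. A small counterexample to (I) is given in \S5. A counterexample to (II) is given in \S6, with two steps postponed to the appendices. Appendix I lifts to $\sO$ Soergel's description \cite{So} of the modules near the Steinberg weight, using a trace argument in the manner of Bernstein \cite{Be}. Appendix II uses Williamson's method \cite{Wi} of producing torsion from the Euler class of a smooth fibre. The plan of making a map fail to be semismall at only one point of a slice comes from the characteristic $2$ example of Libedinsky and Williamson \cite{LW}. What we add there is a configuration that works for large primes and can be checked by hand.

\section{Preliminary notation and a lemma}

Let $\sO$ be a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$. Subscripts $K$ and $k$ denote base change. Let $A$ be an $\sO$-algebra which is free of finite rank. For a left or right $A$-lattice $M$, put
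$$\wrad^nM=M\cap\rad^nM_K,\qquad \gr M=\bigoplus_n\wrad^nM/\wrad^{n+1}M.$$
Each $\wrad^nM$ is \emph{pure} in $M$, that is, the quotient is $\sO$-free.

\begin{lemma}\label{det}
Let $M=M^0\supseteq\dots\supseteq M^r=0$ be pure submodules of a free $\sO$-module of finite rank, and put $M'=\bigoplus M^n/M^{n+1}$. Suppose that the classes $[m_b]\in M^{n_b}/M^{n_b+1}$ of some elements $m_b\in M^{n_b}$ form a $K$-basis of $M'_K$. Then the $m_b$ form a $K$-basis of $M_K$. They form an $\sO$-basis of $M$ if and only if the $[m_b]$ form an $\sO$-basis of $M'$.
\end{lemma}

\begin{proof}
In a basis of $M$ adapted to the filtration, the matrix of the $m_b$ is block triangular. The matrix of the $[m_b]$ is its block diagonal part. So the two determinants are equal.
\end{proof}

\section{Integral quasi-hereditary algebras}

We use the following standard form of the definition; see \cite{CPS}, \cite{DS}, \cite{DR}. Let a finite poset $\Lambda$ index the irreducible $A$-modules $L(\lambda)$. Let $e_\lambda$ be orthogonal idempotents such that $Ae_\lambda$ is a projective cover of $L(\lambda)$. List $\Lambda$ as $\lambda_1,\dots,\lambda_t$, with larger weights first. Put $e_i=e_{\lambda_i}$ and
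$$J_i=A(e_1+\dots+e_i)A,\qquad \Delta_i=(A/J_{i-1})e_i,\qquad\Delta_i^\circ=e_i(A/J_{i-1}).$$
Then $A$ is a \emph{split QHA with poset $\Lambda$} if such idempotents exist and, for all $i$:
\begin{itemize}
\item[(Q1)] $\Delta_i$ and $\Delta_i^\circ$ are $\sO$-free, and multiplication $\Delta_i\otimes_\sO\Delta_i^\circ\to J_i/J_{i-1}$ is bijective;
\item[(Q2)] $e_i\Delta_i$ has rank one, and $e_j\Delta_i=0=\Delta_i^\circ e_j$ unless $\lambda_j\le\lambda_i$.
\end{itemize}
This property does not depend on the listing. Neither do the left and right standard modules $\Delta(\lambda_i)=\Delta_i$ and $\Delta^\circ(\lambda_i)=\Delta_i^\circ$. By (Q1), each $A/J_i$ is $\sO$-free.

The same definition applies over $K$. The algebras $A_K$ and $\gr A_K$ have the same irreducible modules $L_K(\lambda)$. By (Q2), $\dim e_iL_K(\lambda_i)=1$ and $e_iL_K(\lambda_j)=0$ for $j>i$. So, in either algebra, $e_i$ is the sum of one primitive idempotent belonging to $\lambda_i$ and of primitive idempotents belonging to earlier weights. Hence the ideals and modules in (Q1) can still be computed from the $e_i$.

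\section{The main result}

\begin{theorem}\label{main}
Let $A$ be a split QHA over $\sO$ with poset $\Lambda$, and assume that $\gr A_K$ is a QHA with poset $\Lambda$. Then $\gr A$ is a split QHA with poset $\Lambda$ if and only if all the modules $\gr\Delta(\lambda)$ and $\gr\Delta^\circ(\lambda)$ have simple heads. In that case they are its left and right standard modules.
\end{theorem}

\begin{proof}
Put $G=\gr A$, and regard each $e_i$ as an element of $G_0$. The ideals $\wrad A$ and $G_{>0}$ are nilpotent and have the same quotient $G_0$. So $Ge_i$ is a projective cover of $L(\lambda_i)$. Define $I_i,D_i,D_i^\circ$ for $G$ as $J_i,\Delta_i,\Delta_i^\circ$ were defined for $A$. By (Q2), the natural maps $Ge_i\to\gr\Delta_i$ and $e_iG\to\gr\Delta_i^\circ$ induce graded maps
$$\phi_i:D_i\to\gr\Delta_i,\qquad\phi_i^\circ:D_i^\circ\to\gr\Delta_i^\circ.$$
They are surjective in grade $0$. They are also surjective over $K$, since a surjection of $A_K$-modules maps $\rad^n$ onto $\rad^n$. Condition (Q1) for $G_K$ and $A_K$ gives
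$$\sum_i\dim D_{i,K}\dim D_{i,K}^\circ=\dim G_K=\dim A_K=\sum_i\dim\Delta_{i,K}\dim\Delta^\circ_{i,K}.$$
Hence $\phi_i$ and $\phi_i^\circ$ are bijective over $K$.

If $\phi_i$ is surjective, then $\gr\Delta_i$ is a quotient of $Ge_i$ and has a simple head. If not, then $\gr\Delta_i$ is the sum of the proper submodules $\phi_i(D_i)$ and $(\gr\Delta_i)_{>0}$, so its head is not simple. Thus the head condition says exactly that all $\phi_i$ and $\phi_i^\circ$ are surjective.

For $0\neq x\in A$, let $[x]\in G$ be its leading term. Call families $X_i\subset Ae_i$ and $Y_i\subset e_iA$ \emph{admissible} if their leading terms give $K$-bases of $D_{i,K}$ and $D^\circ_{i,K}$, for all $i$. Fix admissible families, and let $(x,y)$ run over $\bigsqcup_iX_i\times Y_i$. By (Q1) for $G_K$, the products $[x][y]$ form a $K$-basis of $G_K$. The following statements are therefore equivalent.
\begin{itemize}
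\item[(a)] For all $i$, the $\phi_i[x]$ and the $\phi_i^\circ[y]$ are $\sO$-bases of $\gr\Delta_i$ and $\gr\Delta_i^\circ$.
\item[(b)] For all $i$, the images of $X_i$ and $Y_i$ are $\sO$-bases of $\Delta_i$ and $\Delta_i^\circ$.
\item[(c)] The products $xy$ form an $\sO$-basis of $A$.
\item[(d)] The products $[x][y]$ form an $\sO$-basis of $G$.
\end{itemize}
Indeed, (a)$\iff$(b) and (c)$\iff$(d) are Lemma \ref{det} for the filtrations $\wrad^n$. For (b)$\iff$(c), apply the lemma to the filtration $J_i$. Its sections are $\Delta_i\otimes\Delta_i^\circ$, and a Kronecker product of square matrices over $\sO$ is invertible exactly when both factors are.

Suppose that all $\phi_i$ and $\phi_i^\circ$ are surjective. Lifting homogeneous bases gives admissible families satisfying (a), and hence (d). The products $[x][y]$ of index at most $i$ lie in $I_i$ and span a pure submodule of $G$ of the same rank as $I_i$. So they form a basis of $I_i$. It follows that $G/I_{i-1}$ is $\sO$-free, as are its summands $D_i$ and $D_i^\circ$. Thus $\phi_i$ and $\phi_i^\circ$ are isomorphisms. Now $G$ satisfies (Q1), since multiplication takes a basis to a basis. It satisfies (Q2), since passing to $\gr$ preserves the ranks of $e_j\Delta_i$ and $\Delta_i^\circ e_j$.

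Conversely, suppose that $G$ is a split QHA with poset $\Lambda$. Lifting homogeneous $\sO$-bases of $D_i$ and $D_i^\circ$ gives admissible families, and these satisfy (d) by (Q1) for $G$. So (a) holds, and all $\phi_i$ and $\phi_i^\circ$ are surjective.
\end{proof}

By a \emph{duality} we mean an $\sO$-linear anti-automorphism $\omega$ of $A$ with $\omega(e_\lambda)A\cong e_\lambda A$ for all $\lambda$.

\begin{cor}\label{dual}
Statement {\rm(I)} and its converse hold for every $A$ with a duality.
\end{cor}

\begin{proof}
A duality preserves each $J_i$ and each $\wrad^nA$. Twisting by it therefore turns $\gr\Delta_i$ into $\gr\Delta_i^\circ$.
\end{proof}

\section{An example}

Let $Q$ be the quiver consisting of the two paths
$$1\xrightarrow{a_1}2\xrightarrow{a_2}3\xrightarrow{a_3}4,\qquad 1\xrightarrow{\ b\ }5\xrightarrow{\ c\ }4.$$
Compose paths from right to left, and let $\epsilon_1,\dots,\epsilon_5$ be the vertex idempotents. Order the vertices by $1<\dots<5$. Put
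$$z=\pi^{-1}(cb+a_3a_2a_1),\qquad A=\sO Q+\sO z\subset KQ.$$

\begin{prop}
The algebra $A$ satisfies the hypotheses of {\rm(I)} but not its conclusion.
\end{prop}

\begin{proof}
Every arrow kills $z$ on both sides, so $A$ is an algebra. The paths, with $z$ in place of $a_3a_2a_1$, form a basis. The ideal $A\epsilon_5A\cong A\epsilon_5\otimes\epsilon_5A$ has basis $\epsilon_5,b,c,cb$. Each remaining basis element is an idempotent or leads from a smaller vertex to a larger one. So (Q1) and (Q2) hold, with $\Delta(5)=A\epsilon_5$ and with $\Delta(i)$ of rank one for $i\le4$.

Put $G=\gr A$. The module $\gr\Delta(5)=G\epsilon_5$ and the four modules of rank one have simple heads. Also, $\gr A_K\cong KQ=A_K$ is a QHA. Thus the hypotheses of (I) hold.

However, $\epsilon_4G_2\epsilon_1=\sO[z]$ and $[c][b]=\pi[z]$. So $[z]$ gives a nonzero torsion element of $G/G\epsilon_5G$, and $G$ violates (Q1).
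\end{proof}

\section{Quantum enveloping algebras}

Let $p>h$ be prime, $\zeta$ a primitive $p$th root of unity, and $\sO=\mathbb Z_{(p)}[\zeta]$. Let $\Gamma$ be a finite ideal of $p$-regular dominant weights. Let $A=\widetilde U_{\zeta,\Gamma}$ be the corresponding quotient of Lusztig's integral quantum group. It is a split QHA with poset $\Gamma$ \cite{DS}, and the Chevalley anti-involution is a duality. By \cite[Thm.~8.4]{PS1}, $\gr A_K$ is a QHA with poset $\Gamma$. Corollary \ref{dual} thus gives the following replacement for (II).

\begin{cor}
For $p>h$, the algebra $\gr\widetilde U_{\zeta,\Gamma}$ is a split QHA with poset $\Gamma$ if and only if $\gr\Delta(\lambda)$ has a simple head for all $\lambda\in\Gamma$.
\end{cor}

We do not decide whether this condition holds for all sufficiently large $p$. The bound $p>2h-2$ is not enough.

\begin{theorem}\label{false}
Take $\mathfrak{sl}_N$ with $N=135$, and $p=8191$. If $p\rho\in\Gamma$, then $\gr\widetilde U_{\zeta,\Gamma}$ is not a split QHA with poset $\Gamma$.
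\end{theorem}

As in \S5, the obstruction is torsion. The next lemma holds over any $\sO$. For a set $\Sigma$ of weights, write $e_\Sigma=\sum_{\lambda\in\Sigma}e_\lambda$.

\begin{lemma}\label{pure}
Suppose that $A$ and $G=\gr A$ are split QHAs with poset $\Lambda$. Let $\Lambda'$ be an ideal of $\Lambda$, put $A'=A/Ae_{\Lambda\setminus\Lambda'}A$, and let $\Sigma$ be a coideal of $\Lambda'$. Let $E$ be the endomorphism ring of a finitely generated projective $A'$-module. Let $J\subseteq E$ consist of the maps which factor through a sum of copies of $A'e_\Sigma$. Then $J+\wrad E$ is pure in $E$.
\end{lemma}

\begin{proof}
The set $\Sigma'=\Sigma\cup(\Lambda\setminus\Lambda')$ is a coideal of $\Lambda$, so it can be listed first. Hence $G/Ge_{\Sigma'}G$ is $\sO$-free. So is its grade $0$ part $S=A/(Ae_{\Sigma'}A+\wrad A)$. Since $S_K$ is semisimple, the surjection $A'\to S$ kills $\wrad A'$. Thus $S=A'/(A'e_\Sigma A'+\wrad A')$. Write $E^{\rm op}=\epsilon M_r(A')\epsilon$ for an idempotent $\epsilon$. Then $E/(J+\wrad E)$ identifies with $\epsilon M_r(S)\epsilon$, which is $\sO$-free.
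\end{proof}

The formation of $\gr A$ commutes with completion of $\sO$, and completion preserves (Q1) and (Q2). So from now on we take $\sO=\mathbb Z_p[\zeta]$ and work with $\mathfrak{sl}_N$. Put
$$W=\mathfrak S_N,\qquad\rho=(N-1,\dots,1,0),\qquad\lambda_w=(p-1)\rho+w\rho\quad(w\in W).$$
Let $\uparrow$ be the strong linkage order. Let $\Lambda'$ be the set of dominant $\lambda\uparrow p\rho$, and let $A'$ be the corresponding quotient of $A$.

Let $\mathcal B$ be the variety of complete flags in $\CC^N$. We consider Bruhat constructible parity complexes on $\mathcal B$ with coefficients in $\sO$ \cite{JMW}, with morphism spaces $\Hom^\bullet=\bigoplus_n\Hom(-,-[n])$. A subset of $W$ is identified with the corresponding union of Schubert cells. The next two results are proved in Appendices I and II.

\begin{prop}\label{bridge}
Let $p>N$. There is a fully faithful functor from parity complexes to finitely generated projective $A'$-modules with the following property. For each Bruhat ideal $Z\subseteq W$, the set $\Sigma=\{\lambda_w\mid w\in Z\}$ is a coideal of $(\Lambda',\uparrow)$. A morphism factors through a parity complex supported on $Z$ if and only if its image factors through a sum of copies of $A'e_\Sigma$.
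\end{prop}

\begin{prop}\label{geom}
Let $N=10m+15$, and suppose that $p=2^{m+1}-1$ is prime. There are a parity complex $\sE$ and a Bruhat ideal $Z$ such that $J+\wrad E$ is not pure in $E=\End^\bullet(\sE)$. Here $J$ consists of the maps which factor through a parity complex supported on $Z$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{false}]
Suppose that $\gr A$ is a split QHA with poset $\Gamma$. By the strong linkage principle, $A$ satisfies (Q2) with $\uparrow$ in place of $\le$. So does $\gr A$, by the last assertion of Theorem \ref{main}. Lemma \ref{pure} therefore applies to $(\Gamma,\uparrow)$. Transported by Proposition \ref{bridge}, it contradicts Proposition \ref{geom} with $m=12$.
\end{proof}

\section{Appendix I: Soergel modules over $\sO$}

We prove Proposition \ref{bridge}. Let $R=\mathbb Z_p[[v-1]]$, with maximal ideal $\mathfrak m$. It maps onto $\sO$ by $v\mapsto\zeta$. Put $q=v^2$ and $[n]=(q^n-1)/(q-1)$. Let $C$ be the quotient of $\sO[y_1,\dots,y_N]$ by the ideal generated by the symmetric polynomials without constant term. We use three known facts.

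\begin{itemize}
\item[(1)] \cite{APW}, \cite{An}. Over $R$, $\sO$ and $k$, translation functors are exact and biadjoint, commute with base change, and preserve tilting modules. Tilting modules are determined by their characters. Their Hom spaces are free and commute with base change.

\item[(2)] \cite[\S2, especially Thm.~2.6.1]{So}. The $\lambda_w$ form a coideal of $\Lambda'$, on which $\uparrow$ is the reverse Bruhat order. Put $P_w=A'e_{\lambda_w}$, so that $P_1=\Delta(p\rho)$. The functors $\theta_s=T^s_{\rm out}T^s_{\rm on}$ which cross the walls through $(p-1)\rho$ preserve direct sums of the $P_w$. If $w=s_1\cdots s_r$ is reduced, then $\theta_{s_r}\cdots\theta_{s_1}P_1$ is the sum of $P_w$ and of modules $P_y$ with $y<w$. The module $Q=P_{w_0}$ is the translate of the Steinberg module ${\rm St}$, and has each $\Delta(\lambda_w)$ once in a Weyl filtration. (These statements lift from $k$ to $\sO$, since a lattice with projective reduction is projective and is determined by that reduction.) Finally, \emph{over $k$}, the functor $\Hom(Q_k,-)$ to $\End(Q_k)$-modules is fully faithful on sums of the $P_{w,k}$.

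\item[(3)] \cite[\S4]{AR}. Hypercohomology is fully faithful from parity complexes to $C$-modules. It sends the Bott--Samelson complex of $(s_1,\dots,s_r)$ to $C\otimes_{C^{s_r}}\cdots C\otimes_{C^{s_1}}\sO$. Up to shifts, the parity complexes supported on a Bruhat ideal $Z$ are the summands of sums of Bott--Samelson complexes of reduced words for elements of $Z$.
\end{itemize}

Let $Q^s$ be the translate of ${\rm St}$ to the $s$-wall. The modules $Q$ and $Q^s$ are tilting and are defined over $R$. Comparing characters gives $T^s_{\rm out}Q^s\cong Q$ and $T^s_{\rm on}Q\cong Q^s\oplus Q^s$.

\begin{lemma}\label{endo}
There is an isomorphism $C\cong\End(Q)$ under which $T^s_{\rm out}$ identifies $\End(Q^s)$ with $C^s$, for every simple reflection $s$.
\end{lemma}

\begin{proof}
Work over $R$. Over its fraction field, $Q_R$ is the sum of the distinct simple modules $\Delta(\lambda_w)$. So $\End(Q_R)$ is a complete local subring of $\prod_{w\in W}R$, free of rank $N!$.

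The $\lambda_w$ are partitions of $d=p\binom N2$. The quantum group maps onto the $q$-Schur algebra $S_R(N,d)$ \cite{Du}, so $Q_R$ is a module for the latter. A symmetric polynomial in the Jucys--Murphy elements is central in the Hecke algebra, and so gives a central element of $S_R(N,d)$. It acts on $\Delta(\lambda)$ by its value at the $[c]$, where $c$ runs over the contents of the boxes of $\lambda$ \cite[\S3.3]{Ma}. Now $[c+n]=[n]+q^n[c]$, and
$$\prod_i\bigl(u-[\lambda_i+\rho_i]\bigr)=\prod_i\bigl(u-[\rho_i]\bigr)\prod_c\frac{u-[c+N]}{u-[c+N-1]}.$$
Expanding in $u^{-1}$, we obtain a monic polynomial over $\End(Q_R)$ whose $w$-component is $\prod_i(u-[\rho_i+p\rho_{w(i)}])$. Its reduction has the distinct roots $\rho_i\in k$. By Hensel's lemma it has roots $z_i\equiv\rho_i$. The element $y_i=q^{-\rho_i}(z_i-[\rho_i])$ has $w$-component $t_{w(i)}$, where $t_j=[p\rho_j]$. We obtain a homomorphism
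$$C_R:=R[y_1,\dots,y_N]\big/\bigl(\sigma(y)-\sigma(t)\mid\sigma\text{ symmetric}\bigr)\longrightarrow\End(Q_R)$$
between free $R$-modules of rank $N!$.

Consider $g=\prod_{i<j}(y_i-t_j)$. Its components vanish except at $w=1$, so its quantum trace is $\dim_q\Delta(p\rho)\prod_{i<j}(t_i-t_j)$. Since $p>N$, Weyl's formula shows that both this and $\dim_q{\rm St}$ are unit multiples of $[p]^{\binom N2}$. On the other hand, $Q_R$ is a summand of the tensor product of ${\rm St}$ with an $R$-free module. Taking the partial trace over the second factor shows that every endomorphism of $Q_R$ has quantum trace in $R\dim_q{\rm St}$. Hence $g\notin\mathfrak m\End(Q_R)$. Modulo $\mathfrak m$, the element $g=\prod y_i^{N-i}$ spans the socle of the coinvariant algebra $C_k$. So our homomorphism is injective modulo $\mathfrak m$, and is therefore an isomorphism.

The image of $\End(Q^s_R)$ has equal components at $w$ and $ws$, so it lies in $C_R^s$. Both $\End(Q_R^s)$ and $C_R^s$ are free of rank $N!/2$. The map between them is injective modulo $\mathfrak m$, because $T^s_{\rm out}$ is faithful over $k$. So it too is an isomorphism. Finally, put $v=\zeta$, which makes every $t_j$ zero.
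\end{proof}

\begin{proof}[Proof of Proposition \ref{bridge}]
Put $\VV=\Hom(Q,-)$. By reciprocity $\VV P_1$ has rank one, so it is the trivial $C$-module $\sO$. Since $T^s_{\rm on}Q$ is a sum of copies of $Q^s$, adjunction and Lemma \ref{endo} give
\begin{align*}
\VV\theta_sM&=\Hom(T^s_{\rm on}Q,T^s_{\rm on}M)\\
&=\Hom(T^s_{\rm on}Q,Q^s)\otimes_{C^s}\Hom(Q^s,T^s_{\rm on}M)=C\otimes_{C^s}\VV M.
\end{align*}
If $P$ and $P'$ are sums of modules $P_w$, then by (2) the composite
$$\Hom(P,P')_k\to\Hom_C(\VV P,\VV P')_k\hookrightarrow\Hom_{C_k}\bigl((\VV P)_k,(\VV P')_k\bigr)$$
is bijective. Hence so is the first map, and $\VV$ is fully faithful on such modules over $\sO$.

Together with (3), this gives a fully faithful functor which sends the Bott--Samelson complex of $(s_1,\dots,s_r)$ to $\theta_{s_r}\cdots\theta_{s_1}P_1$. By (2), $\Sigma$ is a coideal. By (2) and (3), each of the two factorization conditions means factoring through a sum of these objects, taken for reduced words of elements of $Z$.
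\end{proof}

\section{Appendix II: A parity complex}

We prove Proposition \ref{geom}. Lines and planes are vector subspaces of dimensions $1$ and $2$. Fix a complete flag $M_\bullet$ in $\CC^7$. The $4$-dimensional spaces $\Pi$ with $M_3\subset\Pi\subset\CC^7$ form a $\mathbb P^3$.

A \emph{chain} in $\Pi$ is built as follows. First choose a line $\ell_0\subset\Pi$. At step $i=1,\dots,m$, choose a plane $L_i$ with $\ell_{i-1}\subset L_i\subset\Pi$, and then three lines $\ell_i^+,\ell_i^-,\ell_i$ in $L_i$. Assign multiplicity $3$ to $\ell_0$, multiplicity $2$ to $\ell_m$ and to each $\ell_i^\pm$, and multiplicity $1$ to the other $\ell_i$. A chain has $5m+3$ parameters and total multiplicity $5m+4$.

Let $F_1$ parametrize a space $\Pi$ with one chain, and put $F=F_1\times_{\mathbb P^3}F_1$. This is an iterated projective bundle of dimension $a+1$, where $a=10m+8=N-7$. List the lines of the first chain and then those of the second, in order of construction and repeated according to multiplicity, as $\sL_1,\dots,\sL_a$. Let $\widetilde X$ be the total space of the bundle $\bigoplus\sL_j$ on $F$. It has dimension $2a+1$ and a proper map
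$$\mu:\widetilde X\to X=(\CC^7)^a,\qquad\mu^{-1}(0)=F.$$
Let $\varepsilon=\prod c_1(\sL_j^*)\in H^{2a}(F;\mathbb Z)$. Since $a$ is even, this is the Euler class of the bundle.

\begin{lemma}\label{euler}
The class $\varepsilon$ is nonzero and divisible by $p$.
\end{lemma}

\begin{proof}
Let $V$ be a bundle of rank $r$, and let $\xi$ be the first Chern class of the dual tautological line on $\mathbb P(V)$. Integration along the fibres sends $\xi^{r-1}$ to $1$ and $\xi^r$ to $c_1(V^*)$, and it kills lower powers.

On $F_1$ put $\tau=c_1(\Pi^*)$, $\xi_i=c_1(\ell_i^*)$ and $\eta_i=c_1((L_i/\ell_{i-1})^*)$. Define $\xi_i^\pm$ similarly. Multiply by $(\xi_i^+\xi_i^-)^2\xi_i$, integrate over the three lines of step $i$, and then integrate over $L_i\in\mathbb P(\Pi/\ell_{i-1})$. This sends
\begin{align*}
1&\longmapsto(\xi_{i-1}+\eta_i)^2\longmapsto1,\\
\xi_i&\longmapsto(\xi_{i-1}+\eta_i)^3\longmapsto3\xi_{i-1}+(\tau-\xi_{i-1})=2\xi_{i-1}+\tau.
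\end{align*}
Start with the extra factor $\xi_m$. After $m$ steps it becomes $2^m\xi_0+(2^m-1)\tau$. Multiplying by $\xi_0^3$ and integrating over $\ell_0$ gives $(2^{m+1}-1)\tau$. Thus the factor of $\varepsilon$ belonging to either chain integrates to $p\tau$ on $\mathbb P^3$.

In particular, $\int_F\tau\varepsilon=p^2\ne0$. If $\beta\in H^2(F;\mathbb Z)$ comes from one factor $F_1$, then integrating over the other chain shows that $p$ divides $\int_F\beta\varepsilon$. Such classes span $H^2(F;\mathbb Z)$, so $p$ divides $\varepsilon$ by Poincar\'e duality.
\end{proof}

\begin{lemma}\label{small}
The map $\mu$ is semismall over $X\setminus\{0\}$.
\end{lemma}

\begin{proof}
Use primes for the second coordinate of $F\times F$. The fibre of $\widetilde X\times_X\widetilde X\to F\times F$ is a vector space of dimension $\kappa=\#\{j\mid\sL_j=\sL_j'\}$. Stratify $F\times F$ by recording whether $\Pi=\Pi'$, which lines coincide with their primed versions, and the dimensions of the $L_i\cap L_i'$. It suffices to show that a stratum with $\kappa>0$ has codimension at least $\kappa+1$. The fibre product over $X\setminus\{0\}$ then has dimension at most $2(a+1)-1=\dim\widetilde X$.

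Build a point of the stratum in stages: first $(\Pi,\Pi')$, and then, for each chain, $(\ell_0,\ell_0')$ and the $m$ steps. The \emph{surplus} of a stage is the codimension of the conditions imposed there, with the earlier choices fixed, minus its contribution to $\kappa$. We need lower bounds for the surpluses which add up to at least $1$.

The condition $\ell_0=\ell_0'$ has codimension $3$ if $\Pi=\Pi'$. Otherwise $\Pi\cap\Pi'=M_3$, and it has codimension $4$. Its surplus is accordingly $0$ or $1$.

Consider step $i$. If $L_i\ne L_i'$, each coincidence of lines has codimension $2$ and multiplicity at most $2$, so the surplus is at least $0$. If $L_i=L_i'$, each coincidence has codimension $1$. The three lines then lower the surplus by at most $2$, or by at most $3$ when $i=m$. The condition $L_i=L_i'$ on $\mathbb P^2\times\mathbb P^2$ itself has codimension at least
$$2\ \text{ always},\qquad 3\ \text{ if }\Pi\ne\Pi',\qquad 4\ \text{ if }\ell_{i-1}\ne\ell'_{i-1}.$$

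Suppose that $\Pi=\Pi'$. The first stage has surplus $3$, the last step of each chain has surplus at least $-1$, and all other surpluses are nonnegative. The total is at least $1$.

Suppose that $\Pi\ne\Pi'$. Now all surpluses are nonnegative. Consider the first stage at which two lines coincide. If it is a stage $(\ell_0,\ell_0')$, its surplus is $1$. Otherwise it is a step with $\ell_{i-1}\ne\ell'_{i-1}$. If $L_i=L_i'$, its surplus is at least $4-3=1$. If $L_i\ne L_i'$, the two planes must still meet. This is a proper closed condition, as one sees by choosing $L_i\not\supset\ell'_{i-1}$ and then $L_i'\not\subset L_i+\ell'_{i-1}$. So again the surplus is at least $1$.
\end{proof}

Next we place $\mu$ over a slice of $\mathcal B$, adapting \cite{Wi}. Write $\CC^N=\CC^a\oplus\CC^7$, and let $b_1,\dots,b_a$ be a basis of $\CC^a$. Define the Schubert cells by the base flag
$$V_i^0=\langle b_{a-i+1},\dots,b_a\rangle\quad(i\le a),\qquad V^0_{a+i}=\CC^a\oplus M_i.$$
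Fix a flag $M'_\bullet$ opposite to $M_\bullet$. Embed $X$ in $\mathcal B$ by sending $(v_1,\dots,v_a)$ to the flag
$$U_j=\langle b_1+v_1,\dots,b_j+v_j\rangle\quad(j\le a),\qquad U_{a+i}=U_a\oplus M_i'.$$
The image is the opposite Schubert cell of the longest element $x$ of $\mathfrak S_a\times\mathfrak S_7$. It is transversal to the Schubert cells and meets exactly those with $y\ge x$. It meets the cell of $x$ only at $0$.

\begin{lemma}\label{global}
There is a proper map $\nu:Y\to\mathcal B$ which restricts to $\mu$ over $X$, such that $\nu_*\sO_Y$ is a parity complex and $H^2(Y;\mathbb Z)\to H^2(F;\mathbb Z)$ is surjective. Here $\sO_Y$ is the constant sheaf.
\end{lemma}

\begin{proof}
A point of $Y$ is a sequence of partial flags $V_\bullet$, obtained from $V^0_\bullet$ by the following moves. To \emph{rechoose} a member of a flag is to forget it, if present, and choose it again subject to incidence with the other members.

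First choose $V_{a+4}\supset V^0_{a+3}$, and forget all other members above $V_a$. Then imitate the construction of the two chains. For $\ell_0$, forget $V_{a+2}$ and rechoose $V_{a+1}$. For $L_i$, rechoose $V_{a+2}$. For each of $\ell_i^+,\ell_i^-,\ell_i$, rechoose $V_{a+1}$. Directly after the move for a line, and for each $j$ such that $\sL_j$ is that line, perform the \emph{$j$th insertion}: rechoose $V_a,V_{a-1},\dots,V_j$ in turn. At the end, forget all members above $V_a$ and complete the flag arbitrarily. The map $\nu$ records this last flag.

The complex $\nu_*\sO_Y$ is obtained from a skyscraper sheaf by direct and inverse images along projections of partial flag varieties. So it is a parity complex \cite[\S4.1]{JMW}.

Suppose that the last flag is $U_\bullet\in X$. After the $j$th insertion $V_j$ never changes, so it equals $U_j$. During that insertion the new $V_i$ contains the old $V_{i-1}$. By induction on $j$, after the $j$th insertion we have
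$$V_i\supseteq U_j\oplus V^0_{i-j}\qquad(j\le i\le a),$$
and equality holds by dimension. In particular, $V_a$ is always a complement to $\CC^7$. So the members above $V_a$ correspond to their intersections with $\CC^7$, and these form a point of $F$. The $j$th insertion replaces the basis vector $b_j$ of $V_a$ by $b_j+v_j$, inside $V_{a+1}=V_a\oplus\sL_j$. It is therefore possible exactly when $v_j\in\sL_j$, and it is then unique. Thus $\nu^{-1}(X)=\widetilde X$.

Finally, the bundles $V_{a+i}/V_a$ on $Y$ restrict to the tautological bundles of $F$, whose first Chern classes span $H^2(F;\mathbb Z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{geom}]
Take $\sE=\nu_*\sO_Y$ and $Z=\{y\in W\mid y\not>x\}$. By Lemma \ref{euler}, $\varepsilon$ is a nonzero multiple of an indivisible integral class $\alpha$. By Poincar\'e duality there is $f\in H^2(F;\mathbb Z)$ with $f\alpha=[{\rm pt}]$. Extend $f$ to $Y$. Cup product then makes it an element of degree $2$ in $E$. We show that $f$ lies in $J_K+\rad E_K$ but not in $J+\wrad E$.

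By the decomposition theorem, $\sE_K\cong\bigoplus_y\IC_y\otimes S_y$ for graded vector spaces $S_y$, and $E_K/\rad E_K=\prod_y\End(S_y)$. If $y\in Z$, then $\IC_y$ is a summand over $K$ of a parity complex supported on $Z$. So the image of $J_K$ contains the factor $\End(S_y)$. By Lemma \ref{small}, a shift of $\sE_K|_{X\setminus\{0\}}$ is perverse. By transversality, the $S_y$ with $y>x$ are all concentrated in a single degree, so $f$ acts on them as zero. Hence $f\in J_K+\rad E_K$.

For a complex $\mathcal G$ on $\mathcal B$, consider the natural map from local cohomology on the slice to the stalk,
$$\iota_{\mathcal G}:H^\bullet_{\{0\}}(X,\mathcal G|_X)\to H^\bullet(\mathcal G_0).$$
For $\sE$ this is $H_F^\bullet(\widetilde X;\sO)\to H^\bullet(F;\sO)$. Its image is $\varepsilon H^\bullet(F;\sO)$, by the Thom isomorphism. If $\mathcal G$ is supported on $Z$, then $\mathcal G|_X$ is supported at $0$ and $\iota_{\mathcal G}$ is bijective. By naturality and Lemma \ref{euler},
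$$J\cdot H^\bullet(F;\sO)\subseteq\varepsilon H^\bullet(F;\sO)\subseteq pH^\bullet(F;\sO).$$

For $y\ne x$, the support conditions for intersection cohomology give $\iota_{\IC_y}=0$. So $\varepsilon H^\bullet(F;K)$ is the simple $E_K$-module $S_x$. It contains $\alpha$, and hence $\wrad E$ kills $\alpha$. If $f$ were in $J+\wrad E$, we would get $[{\rm pt}]=f\alpha\in pH^\bullet(F;\sO)$, which is false.
\end{proof}

\begin{remark}
The same calculation gives a non-perverse parity sheaf with $p>h$, of the kind expected by McNamara \cite{Mc}. Since $p$ divides $\varepsilon$, no shift of the parity sheaf $\sE_x$ is a summand of $\sE$. The summands $\sE_y$ with $y>x$ all have the same shift. If they were perverse, $S_x$ would lie in a single degree. But $S_x$ contains both $\varepsilon$ and $[{\rm pt}]$.
\end{remark}

\end{document}
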